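# Exponents and the existence of the index of a $p$-adic differential equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when a differential equation on a $p$-adic open pseudo-annulus has finite-dimensional de Rham cohomology. At each end, the total height of the convergence Newton polygon must be log-affine, and the exponent of the Robba part must satisfy a one-sided non-Liouville condition. These conditions are necessary and sufficient, and they imply the index formula. Nothing is assumed about the individual radii or the differences of the exponents. We deduce a necessary and sufficient criterion for every differential equation on every quasi-smooth Berkovich curve.

## Introduction

Let $K$ be a complete ultrametric field of characteristic $0$ and residue characteristic $p>0$. To invert $T\frac{d}{dT}+a$ on a disk, one divides the $m$-th coefficient of a power series by $a+m$. This operator therefore has an index exactly when
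$$\operatorname{type}(a):=\liminf_{m\to+\infty}|a+m|^{1/m}$$
equals $1$ (cf. [Cl66, Ro75]). In higher rank, Robba [Ro85] localized the problem at the boundary by means of generalized indexes, and related them to the radii of convergence. Christol and Mebkhout [CM97, CM00] attached an exponent to any module with maximal radii on an annulus. They proved that the index exists when the components of the exponent and their differences are non-Liouville. The decomposition theorem of Kedlaya and Shiho [Ke15, Theorem 3.4.22], [KS17] allows one to relax the assumption on the differences. These results give sufficient conditions, and they work by decomposing the module.

Poineau and Pulita [PP, Theorem 2.3.14] consider an equation $\mathscr F$ on an open pseudo-annulus whose radii are all log-affine at the two boundary germs. They show that its cohomology is finite-dimensional if and only if its Robba part is *Fredholm* at both germs, meaning that a truncation of the connection has an index. Their index formula needs a further assumption on the corresponding *absolute indexes* $\chi^{\mathrm{abs}}_b$. This leaves open the question of which equations are Fredholm. The sequel [PP-G] treats general curves, again under assumptions at the boundary.

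We answer this question. After extending scalars, write the pseudo-annulus as $\{\alpha<\log|T|<\beta\}$, with the germ $b$ at $\beta$. An exponent $(a_1,\dots,a_r)\in\mathbb Z_p^r$ (cf. Definition 2.2.1) is said to satisfy $(\mathrm{NL}_b)$ if, for every $i$,
$$\operatorname{type}(a_i)=1\ \text{ when }\beta<+\infty,\qquad \operatorname{type}(a_i)>0\ \text{ when }\beta=+\infty. \tag{$\mathrm{NL}_b$}$$

**Theorem A** (cf. Theorem 4.3.2). *Let $\mathscr F$ be any differential equation on an open pseudo-annulus $C$, and let $b$ be one of the two boundary germs $b_0,b_1$. Then $\mathscr F$ is Fredholm at $b$ if and only if*

1. *its total height is log-affine along $b$, in which case it has a Robba part near $b$;*
2. *the exponent of this Robba part satisfies $(\mathrm{NL}_b)$.*

*In this case $\chi_b^{\mathrm{abs}}(\mathscr F)=\operatorname{Irr}_b(\mathscr F)$. The de Rham cohomology of $\mathscr F$ is finite-dimensional if and only if 1 and 2 hold at both germs, and then*
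$$\chi_{\mathrm{dR}}(C,\mathscr F)=\operatorname{Irr}_{b_0}(\mathscr F)+\operatorname{Irr}_{b_1}(\mathscr F).$$

It follows that the Fredholm property and the vanishing of the absolute index of the Robba part pass to sub-quotients, a question raised in [PP, §2.6]. We also obtain a converse to the index theorem over the Robba ring (cf. Section 4.4).

In Section 5, we attach to each point $x$ of the skeleton of a curve an integer $\chi(x,\mathscr F)$, computed from the slopes of the total height.

**Theorem B** (cf. Theorem 5.4.2). *Let $K$ be algebraically closed and spherically complete, with $|K|=\mathbb R_{\ge0}$. Let $\mathscr F$ be a differential equation on a connected, non-proper, quasi-smooth curve $X$ with skeleton $\Gamma\ne\emptyset$. Its de Rham cohomology is finite-dimensional if and only if*

1. *no radius is solvable at a point of $\partial X$;*
2. *$\chi(x,\mathscr F)=0$ for all but finitely many $x\in\Gamma$;*
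3. *$(\mathrm{NL}_b)$ holds at every good germ $b$ of the open boundary of $X$.*

*In this case $\chi_{\mathrm{dR}}(X,\mathscr F)=\sum_{x\in\Gamma}\chi(x,\mathscr F)$.*

The curve may have infinite genus and infinitely many ends. The assumption on $K$ is harmless, by descent. The remaining connected curves are the proper ones, where the cohomology is always finite-dimensional, and the open disk and the affine line, which are covered by Proposition 5.1.1.

The proofs do not decompose the Robba part. In Section 2 we evaluate locally analytic functions on $\mathbb Z_p$ at $\theta=\nabla(T\frac d{dT})$. Characteristic functions give back the averages over $p$-power roots of unity with which Dwork [Dw97] constructs exponents. In Section 3 we construct an inverse and roots of $\theta$ modulo compact operators, using cut-offs modelled on the classical pseudo-differential calculus. When $(\mathrm{NL}_b)$ fails, we construct approximate solutions instead. Section 4 controls the total height by comparing $\theta$ with its small twists.

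## 1. Definitions and notations

We use the terminology of [PP], normalize $|p|=p^{-1}$, and take logarithms to base $p$. The Fredholm property is defined after a large extension of scalars, and finite dimensionality of de Rham cohomology is insensitive to such extensions [PP, Definition 2.2.16, Theorem 1.4.7]. We therefore assume that $K$ is algebraically closed and spherically complete, with $|K|=\mathbb R_{\ge0}$.

The notation $A\ll B$ means that $A$ is at most a constant times $B$. The constant may depend on the norms involved, but not on the vectors or on the parameters $k,l,m,n,\lambda$.

### 1.1. The absolute index

Let $I=\,]\alpha,\beta[$ with $-\infty\le\alpha<\beta\le+\infty$. Set $C_I=\{\log|T|\in I\}$, and let $b$ be the germ at $\beta$. A differential equation of rank $r$ on $C_I$ is a free $\mathscr O(C_I)$-module $M$ with an operator $\theta=\nabla(T\frac d{dT})$. Fix a basis $e_1,\dots,e_r$. For $t\in I$ and a compact interval $J\subset I$, set
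$$\Bigl|\sum c_{i,k}T^ke_i\Bigr|_t=\max|c_{i,k}|p^{kt},\qquad |v|_J=\max_{t\in J}|v|_t .$$
The operator $\theta$ is bounded for each of these norms.

Write $M=M^+\oplus M^-$ according to whether $k\ge0$ or $k<0$, and let $\pi^+$ be the first projection. The norm $|v|_t$ is non-decreasing in $t$ on $M^+$ and non-increasing on $M^-$. The module $M$ is *Fredholm at $b$* if $\theta^+=\pi^+\theta\colon M^+\to M^+$ has finite-dimensional kernel and cokernel. The index of $\theta^+$ is $\chi_b^{\mathrm{abs}}(M)$.

These notions do not depend on $\alpha$ or on the basis, and are additive in exact sequences. The cohomology of $M$ is finite-dimensional if and only if $M$ is Fredholm at both germs, and its index is then the sum of the two absolute indexes [PP, §2.2].

An operator between Fréchet spaces has finite index if and only if it is invertible modulo compact operators. Its image is then closed. The index is additive under composition and invariant under compact perturbation [Sc02, §22]. An operator $U$ with values in $M^+$ is compact as soon as a single continuous seminorm $q$ satisfies $|Uv|_t\ll q(v)$ for every $t$.

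### 1.2. Radii of convergence

Let $R_1(t)\le\dots\le R_r(t)\le1$ be the normalized radii of $M$ at $|\cdot|_t$. They are invariant under duality, and the radii of an extension are those of its two terms. A non-zero horizontal section forces $R_r=1$. We call $M$ a *Robba module* if $R_1=1$ on $I$.

Put $h_i=-\log(R_1\cdots R_i)$ and $h=h_r$. If $h$ is affine near $\beta$, then $\operatorname{Irr}_b(M)$ is minus its slope. We use the following results.

**(R1)** The $h_i$ are convex and piecewise affine, and $h$ has integer slopes. If $M$ extends to the disk $\{\log|T|<\beta\}$ and $R_i(t)<1$, the slopes of $h_i$ near $t$ are at least $i$ [Ke10, Theorem 11.3.2].

**(R2)** If $h_i$ is affine and $R_i<R_{i+1}$ on $I$, then $M$ has a direct sum decomposition separating the first $i$ radii from the others [Ke10, Theorem 12.4.2].

**(R3)** Let $x$ be a point of type 2 of a quasi-smooth curve $X$. A differential module over $\mathscr H(x)$ or $\mathscr O_{X,x}$ is the direct sum of a solvable module and a module with no solvable radius [PP-III, §3, Theorem 4.1.1]. Applying this to extensions of the trivial module shows that the connection is bijective on the second summand. In particular, $R_r(t)<1$ implies $|v|_t\ll|\theta v|_t$.

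**(R4)** If the radii are log-affine and $<1$ near $\beta$, then $M$ is Fredholm at $b$ and $\chi^{\mathrm{abs}}_b(M)=\operatorname{Irr}_b(M)$. The cohomology vanishes on a pseudo-annulus where the radii are log-affine and $<1$, and on an open disk where they are constant and $<1$ [PP, Propositions 2.3.10, 1.4.9].

## 2. Exponents of Robba modules

In Sections 2 and 3, $M$ is a Robba module of rank $r\ge1$ on $C_I$.

### 2.1. Functions of the connection

Let $\mathcal A_n$ be the algebra of functions on $\mathbb Z_p$ given on each class $a+p^n\mathbb Z_p$ by a series converging on the closed disk $|x-a|\le p^{-n}$. Let $\|\cdot\|_n$ be the supremum norm on these disks.

**Lemma 2.1.1.** *Evaluation of polynomials at $\theta$ extends to a ring homomorphism $f\mapsto f(\theta)$ on $\bigcup_n\mathcal A_n$. Locally uniformly in $t$,*
$$|f(\theta)v|_t\ll p^{(r-1)n}\|f\|_n|v|_t\qquad(f\in\mathcal A_n).$$
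*Moreover $f(\theta)T^m=T^mf(\theta+m)$ for $m\in\mathbb Z$.*

*Proof.* We have $\binom\theta k=T^k\nabla(d/dT)^k/k!$. Since the solutions converge on the whole generic disk, the Dwork–Robba bound [DR80] and the Leibniz rule give $|\binom\theta kv|_t\ll(k+1)^{r-1}|v|_t$, locally uniformly in $t$.

By Amice's theorem [Am64], the polynomials $q!\binom xk$, where $q=\lfloor k/p^n\rfloor$, form an orthonormal basis of $\mathcal A_n$. The estimate follows because $k+1\le(q+1)p^n$ and $(q+1)^{r-1}|q!|$ is bounded. The other assertions extend from polynomials by density. ∎

Let $P_{a,n}$ be the projector attached to the characteristic function of $a+p^n\mathbb Z_p$, and put $P_n=P_{0,n}$.

### 2.2. Exponents and resonances

**Definition 2.2.1.** For $(a_1,\dots,a_r)\in\mathbb Z_p^r$, put $e_{i,n}=P_{a_i,n}e_i$, and let $S_n$ be the matrix of these vectors. We call $(a_i)$ an *exponent* of $M$ if, for every $n$, the constant coefficient of $\det S_n$ has absolute value at least $1$. A pair $(i,m)$ is *$n$-resonant* if $p^n\mid a_i+m$.

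This is Dwork's construction (cf. [Dw97], [Ke10, §13.5]). Exponents exist: $S_0$ is the identity, and $\det S_n$ is the sum of the $\det S_{n+1}$ over all lifts of the $a_i$ modulo $p^{n+1}$, so suitable lifts can be chosen successively. With our signs, the module defined by $\theta e=ae$ has exponent $a$. All our statements hold for any choice of coordinate, basis and exponent. We fix such a choice and put $c=r^2$.

**Lemma 2.2.2.** *Let $J\subset I$ be a compact interval. For $n$ large, $t\in J$ and $w\in M$:*

1. *$|f(\theta)w|_t\le p^{cn}\|f\|_n|w|_t$ for $f\in\mathcal A_n$;*
2. *$w$ has a unique expansion $\sum_{i,m}w_{i,m}T^me_{i,n}$ converging over $J$, and*
$$p^{-cn}|w|_t\le\max|w_{i,m}|p^{mt}\le p^{cn}|w|_t;$$
3. *$P_nw$ is the sum of the $n$-resonant terms of this expansion.*

*Proof.* Lemma 2.1.1 gives 1, as well as $|S_n|_t\ll p^{(r-1)n}$. On a neighbourhood of $J$, the convex function $\log|\det S_n|_t$ lies between $0$ and $O(n)$. Its slopes near $J$ are therefore $O(n)$.

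For $\zeta\in\mu_{p^n}$, the operator $\zeta^\theta$ is bijective, is semilinear for $T\mapsto\zeta T$, and multiplies $e_{i,n}$ by $\zeta^{a_i}$. The zeros of $\det S_n$ are thus stable under $\mu_{p^n}$. A zero over $J$ would produce a jump of slope of at least $p^n$, so there is none for $n$ large. Then $|S_n^{-1}|_t\le|S_n|_t^{r-1}$, which gives 2. Finally, 3 follows from $P_nT^m=T^mP_{-m,n}$. ∎

The coefficients $w_{i,m}$ do not change when $J$ is enlarged, provided $n$ is large enough for the larger interval.

**Lemma 2.2.3 (Gaps).** *In this situation, let $s\le t\le u$ lie in $J$. If $w_{i,m}=0$ for all $n$-resonant pairs with $m_1<m<m_2$, then*
$$|P_nw|_t\le p^{2cn}\max\bigl(p^{m_1(t-s)}|w|_s,\ p^{-m_2(u-t)}|w|_u\bigr).$$

*Proof.* Use Lemma 2.2.2 at $s$ for the terms with $m\le m_1$, and at $u$ for those with $m\ge m_2$. ∎

**Remark 2.2.4.** Exponents are usually considered up to *weak equivalence*: modulo each $p^n$, one may permute the components and add integers of size at most $\kappa n$, with $\kappa$ fixed. For $\beta<+\infty$, condition $(\mathrm{NL}_b)$ depends only on this class. Indeed, suppose that $v_p(a_i+m)\ge\epsilon m$ for infinitely many $m>0$. Decrease $\epsilon$ so that $2\kappa\epsilon<1$, and take $n=\lfloor\epsilon m\rfloor$. Some component $a'$ of the equivalent tuple then satisfies $p^n\mid a'+m'$ with $m/2\le m'\le3m/2$.

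## 3. The index of a Robba module

Fix $s\in I$.

### 3.1. Inverting the connection modulo compact operators

**Proposition 3.1.1.** *If $(\mathrm{NL}_b)$ holds, then $M$ is Fredholm at $b$ and $\chi_b^{\mathrm{abs}}(M)=0$.*

*Proof. Step 1: a cut-off.* Choose $m_0\ge0$ such that $a_i+m\ne0$ for all $i$ and all $m>m_0$. Let $\mu(n)$ be the least $m>m_0$ occurring in an $n$-resonant pair. We claim that there is an unbounded, non-decreasing, subadditive sequence of positive integers $n(k)$, $k\ge0$, such that:

- (a) for all $A>0$ and $t\in I$, there is $t'\in\,]t,\beta[$ with $An(k)\le k(t'-t)+O(1)$;
- (b) for all $t\in[s,\beta[$, there is $u\in\,]t,\beta[$ with $\mu(n(k))(u-t)\ge k(u-s)$ for $k$ large.

Let $\nu(k)$ be the maximum of $0$ and the $v_p(a_i+m)$ for $m_0<m\le k$. Then $n>\nu(k)$ implies $\mu(n)>k$.

If $\beta<+\infty$, then $\nu(k)=o(k)$. Choose $L_k\to\infty$ with $\nu(L_kk)=o(k)$. Let $n(k)$ be the ceiling of a concave non-decreasing majorant of $\nu(L_kk)+1$ that is $o(k)$. Then $\mu(n(k))/k\to\infty$.

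If $\beta=+\infty$, then $\nu(k)\le\kappa k$ for some integer $\kappa$. Take $n(k)=2\kappa k+1$, so that $\mu(n(k))>2k$. In both cases (a) and (b) hold.

For $t,u$ as in (b), Lemma 2.2.3 gives
$$|P_{n(k)}w|_t\ll p^{2cn(k)}\max\bigl(|w|_s,\ p^{-k(u-s)}|w|_u\bigr)\qquad(k\ge0,\ w\in M).\tag{3.1}$$
The finitely many small values of $k$ are absorbed in the constant.

*Step 2: symbols.* For a function $f$ on $\mathbb Z_p\setminus\{0\}$, let $f_n$ be equal to $f$ outside $p^n\mathbb Z_p$ and to $0$ on $p^n\mathbb Z_p$. Let $\mathcal S$ be the ring of those $f$ such that $f_n\in\mathcal A_n$ for all $n$ and $\|f_n\|_n\le p^{O(n)}$. For such $f$ we have $|f_n(\theta)v|_t\ll p^{An}|v|_t$, with $A$ independent of $t$. By (a), the formula
$$U_f(T^ke_i)=f_{n(k)}(\theta)T^ke_i\qquad(k\ge0)$$
defines a continuous map $U_f\colon M^+\to M$.

Call a continuous map $V\colon M^+\to M$ *negligible* if there is $A'$ such that
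$$|VT^ke_i|_t\ll p^{ks+A'n(k)}\qquad\text{for all }t\in[s,\beta[.$$
By (a), there is then a single $s'$ with $|Vv|_t\ll|v|_{s'}$ for all these $t$. Hence $\pi^+V$ and $\pi^+\theta V$ are compact. By (3.1), $U_1-1$ is negligible. Since $U_x=\theta U_1$, we get $\pi^+U_1\equiv1$ and $\pi^+U_x\equiv\theta^+$ modulo compact operators.

*Step 3: products.* We show that $U_g\pi^+U_f-U_{gf}$ is negligible for $f,g\in\mathcal S$. Take $A$ valid for both, and $t,u$ as in (b). Write $U_fT^ke_i=\sum_{l\in\mathbb Z}y_l$, with $y_l$ homogeneous of degree $l$ in $T$. For every $t'\in I$ we have $|y_l|_{t'}\ll p^{kt'+An(k)}$. The value of our operator at $T^ke_i$ is $\sum_l z_l$, where
$$z_l=\begin{cases}-g_{n(k)}(\theta)y_l&l<0,\\ -g_{n(k)}(\theta)P_{n(l)}y_l&0\le l\le k,\\ g_{n(l)}(\theta)P_{n(k)}y_l&l>k.\end{cases}$$
It suffices to prove that
$$|z_l|_t\ll p^{ks+2(A+c)n(k)}.\tag{3.2}$$

For $l<0$, use $|y_l|_t\le|y_l|_s$. For $0\le l\le k$, inequality (3.1) with $l$ in place of $k$ gives $|P_{n(l)}y_l|_t\ll p^{2cn(l)}|y_l|_s$. For $l>k$ and $u'\in\,]u,\beta[$, it gives
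$$|z_l|_t\ll p^{An(l)+2cn(k)-k(u-s)}|y_l|_u\ll p^{ks+An(l)+(A+2c)n(k)-(l-k)(u'-u)}.$$
Now use $n(l)\le n(k)+n(l-k)$, and choose $u'$ by (a). This proves (3.2).

*Step 4: the index.* Thus $f\mapsto\pi^+U_f$ is a unital ring homomorphism from $\mathcal S$ to the operators on $M^+$ modulo compact ones. It sends $x$ to $\theta^+$. Since $1/x\in\mathcal S$, the operator $\theta^+$ has finite index.

Let $N$ be prime to $p$. On each coset of $1+p\mathbb Z_p$ in $\mathbb Z_p\setminus\{0\}$, the binomial series gives an $N$-th root of $x$. Together these define a unit of $\mathcal S$ whose $N$-th power is $x$. The index of $\theta^+$ is therefore divisible by every such $N$, so it is zero. ∎

### 3.2. The converse

**Lemma 3.2.1.** *If $M$ is Fredholm at $b$, then for every $t\in[s,\beta[$ there is $u\in[t,\beta[$ such that*
$$|v|_t\ll\max(|\theta v|_u,|v|_s)\qquad(v\in M).\tag{E}$$

*Proof.* Write $v=v^++v^-$. By the open mapping theorem, there is $u$ such that $v^+=w+z$ with $z\in\ker\theta^+$ and $|w|_t\ll|\theta^+v^+|_u$. The kernel is finite-dimensional, so $|z|_t\ll|z|_s\le\max(|v|_s,|w|_t)$. Finally $\theta^+v^+=\pi^+(\theta v-\theta v^-)$, and both $|v^-|_t$ and $|\theta v^-|_u$ are $\ll|v|_s$. ∎

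**Proposition 3.2.2.** *If $M$ satisfies* (E), *then $(\mathrm{NL}_b)$ holds.*

*Proof.* Suppose that the component $a_i$ violates $(\mathrm{NL}_b)$.

*The case $\beta<+\infty$.* There are $\epsilon>0$ and infinitely many $m>0$ with $v_p(a_i+m)\ge\epsilon m$. Fix $t\in\,]s,\beta[$ and decrease $\epsilon$ so that $2c\epsilon<t-s$. Choose an integer $j$ with $(j-2c)\epsilon>\beta-t$. Iterating (E), we find $u<\beta$ such that
$$|v|_t\ll\max(|\theta^jv|_u,|v|_s).$$
Take $n=\lfloor\epsilon m\rfloor$ and $v=P_nT^me_i=T^me_{i,n}$. Since $\|x^j\mathbf 1_{p^n\mathbb Z_p}\|_n=p^{-jn}$, Lemma 2.2.2 gives
$$|v|_t\ge p^{mt-cn},\qquad|v|_s\le p^{ms+cn},\qquad|\theta^jv|_u\le p^{m\beta+(c-j)n}.$$
This is a contradiction for $m$ large.

*The case $\beta=+\infty$.* Let $m\to+\infty$ along a sequence such that $v_p(a_i+m)/m\to+\infty$. Say that a sequence $(w_m)$ in $M$ is *flat* if
$$\sup_{t\ge s}\ \limsup_m|w_m|_t^{1/m}<+\infty .$$
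Put $v_m=P_mT^me_i$. For fixed $t$ and large $m$, every polynomial $\Psi$ of Gauss norm $1$ satisfies
$$|\Psi(\theta)v_m|_t\le p^{(c+t)m}.\tag{3.3}$$

Exactly $r$ pairs $(i',m')$ with $0<m'\le p^m$ are $m$-resonant. Expanding near $s$ as in Lemma 2.2.2, we can choose a polynomial $\Phi_m$ of degree at most $r$ and Gauss norm $1$ such that the $r$ corresponding coefficients of $\Phi_m(\theta)v_m$ vanish. This vector is fixed by $P_m$. Lemma 2.2.3 with $u=t+1$ and (3.3) give $|\Phi_m(\theta)v_m|_t\le p^{(3c+s)m}$ for $m$ large. So $(\Phi_m(\theta)v_m)$ is flat.

Write $\Phi_m=\prod_{l=1}^r(\gamma_{l,m}x-\delta_{l,m})$ with $\max(|\gamma_{l,m}|,|\delta_{l,m}|)=1$. Passing to a subsequence, we may assume that each $|\delta_{l,m}|^{1/m}$ converges.

A factor for which the limit is $0$ can be removed without losing flatness. Indeed, let $w_m$ be the product of the other factors applied to $v_m$. For $m$ large we have $|\gamma_{l,m}|=1$, and (3.3) gives $|\delta_{l,m}w_m|_t^{1/m}\to0$ for every $t$. Hence $(\theta w_m)$ is flat. By (E) and (3.3), so is $(w_m)$.

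After all such factors are removed, we are left with polynomials $\Psi_m$ such that $(\Psi_m(\theta)v_m)$ is flat. Their factors satisfy $|\delta_{l,m}|>p^{-Lm}$ for a fixed integer $L\ge1$ and $m$ large. The function $\mathbf 1_{p^{Lm}\mathbb Z_p}/\Psi_m$ thus lies in $\mathcal A_{Lm}$ and has norm at most $p^{rLm}$. Applying it, we find that $(P_{Lm}v_m)$ is flat.

But $P_{Lm}v_m=T^me_{i,Lm}$ for $m$ large. Hence $\limsup_m|P_{Lm}v_m|_t^{1/m}\ge p^{t-cL}$ for every $t\geq s$, a contradiction. ∎

## 4. The index theorem over open pseudo-annuli

From now on, $M$ is an arbitrary differential module of rank $r$ on $C_I$.

### 4.1. Small twists

Call $\lambda\in K^\times$ *admissible* if $|\lambda|\notin p^{\mathbb Z}$. Then $|x+\lambda|\ge|\lambda|$ for all $x\in\mathbb Z_p$.

**Lemma 4.1.1.** *Assume that the radii of $M$ are log-affine. Let $J\subset I$ be a compact interval, $t$ an interior point of $J$, $j\ge1$ an integer and $\gamma>0$. For every sufficiently small admissible $\lambda$:*

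1. *on $J$, the radii of $(M,\theta+\lambda)$ are log-affine and $<1$, and its function $h$ has the same slope as that of $M$;*
2. *on a subspace of $M$ of codimension at most $r$, we have $|v|_t\le|\lambda|^{-\gamma}|(\theta+\lambda)^jv|_J$.*

*Proof.* By (R2), we may assume that $M$ is a Robba module or that all its radii are $<1$.

The rank one module with $\theta e=\lambda e$ has constant radius $<1$, tending to $1$ as $\lambda\to0$ [DGS94, IV.7.3]. Tensoring with it replaces each radius different from its own by the smaller of the two. This gives 1.

If all the radii are $<1$, then 2 follows from (R3). Let $M$ be a Robba module and put $g=(\theta+\lambda)^jv$. Define $N$ by $p^{-N}<|\lambda|<p^{1-N}$, and let $n$ be minimal with $p^n\ge N^2$. Apply Lemma 2.2.2 to $(x+\lambda)^{-j}\in\mathcal A_N$ and to $(1-\mathbf 1_{p^n\mathbb Z_p})(x+\lambda)^{-j}\in\mathcal A_n$. We get
$$|v|_J\le p^{(c+j)N}|g|_J,\qquad|v-P_nv|_t\le(pN^2)^{c+j}|g|_J .$$

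Impose the vanishing of the $r$ coefficients $v_{i,m}$ with $(i,m)$ $n$-resonant and $-p^n/2<m\le p^n/2$. Choose $\delta>0$ with $[t-\delta,t+\delta]\subset J$. For $N$ large, Lemma 2.2.3 gives
$$|P_nv|_t\le p^{2cn-\delta N^2/2}|v|_J\le|g|_J.$$
This proves 2. ∎

### 4.2. Log-affinity of the total height

**Proposition 4.2.1.** *If $\theta^+$ has a cokernel of finite dimension $d$, then all slopes of $h$ are at most $d+r$. In particular, $h$ is affine near $\beta$.*

*Proof.* Let $s<t_0<t_1<t_2$ lie in an open interval on which the radii are log-affine, and let $B$ be the slope of $h$ there. Let $\lambda$ be small and admissible. By Lemma 4.1.1 and (R4), the truncation of $\theta-\lambda$ on the disk $\{\log|T|<s\}$ has index $-B$. The continuous linear forms vanishing on its image therefore form a space of dimension at least $B$.

Such a form is $v\mapsto\langle\phi,v\rangle$, the constant term of the pairing with a section $\phi$ of the dual module. This section converges on $]s,\beta[$ and involves only non-positive powers of $T$. The norm of the form with respect to $|\cdot|_t$ is $|\phi|_t$. Integration by parts shows that $g=(\theta+\lambda)\phi$ involves only positive powers.

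Let $F$ be a complement of $\theta^+M^+$ in $M^+$. By the open mapping theorem, there is $u\in[t_2,\beta[$ such that every $f\in M^+$ is congruent modulo $F$ to some $\theta^+v$ with $|v|_{t_1}\ll|f|_u$. Impose the $d$ conditions that $\phi$ vanish on $F$. Then $\langle\phi,f\rangle=\lambda\langle\phi,v\rangle$, so $|\phi|_u\ll|\lambda||\phi|_{t_1}$. Consequently
$$|g|_{[t_0,t_2]}\le|g|_u\ll|\lambda||\phi|_{t_1}.$$

After $r$ further linear conditions, Lemma 4.1.1 for the dual module gives $|\phi|_{t_1}\ll|\lambda|^{1/2}|\phi|_{t_1}$. For $\lambda$ small this forces $\phi=0$, so $B\le d+r$. The last assertion follows because $h$ is convex with integer slopes. ∎

### 4.3. The criterion

**Lemma 4.3.1.** *If $h$ is affine on $I$, then $M=M^{\mathrm{Robba}}\oplus M^{<\mathrm{sol}}$, where the first summand is a Robba module and the second has radii $<1$ on $I$. The second summand is Fredholm at $b$, with absolute index $\operatorname{Irr}_b(M)$.*

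*Proof.* Each $h-h_i$ is concave and non-negative, so it vanishes everywhere or nowhere. Let $i\ge0$ be minimal with $h_i=h$. The first $i$ radii are everywhere $<1$ and the others equal $1$. Now (R2) gives the decomposition.

Let $I'$ be a relatively compact open subinterval of $I$. By (R4), $M^{<\mathrm{sol}}$ is Fredholm at both ends of $I'$, and the two absolute indexes are opposite because $h$ is affine. Since $\theta$ is injective on this module over $I'$, it is bijective there. By gluing, it is bijective over every $]\alpha',\beta[$ with $\alpha'\in I$. So $M^{<\mathrm{sol}}$ is Fredholm at $b$, and its absolute index is opposite to the one at $\alpha'$. By (R4), it equals $\operatorname{Irr}_b(M)$. ∎

**Theorem 4.3.2 (Index theorem).** *The module $M$ is Fredholm at $b$ if and only if its total height is log-affine along $b$ and its Robba part near $b$ satisfies $(\mathrm{NL}_b)$. In this case $\chi_b^{\mathrm{abs}}(M)=\operatorname{Irr}_b(M)$.*

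*Proof.* By Proposition 4.2.1, either condition allows us to shrink $I$ so that $h$ is affine. Lemma 4.3.1 reduces the statement to the Robba part, where it follows from Proposition 3.1.1, Lemma 3.2.1 and Proposition 3.2.2. ∎

Applying this at both germs proves Theorem A.

**Remark 4.3.3.** The distinction between finite and infinite $\beta$ is already needed in rank one. Dividing the coefficients of an entire function by $a+m$ only requires $\operatorname{type}(a)>0$, which is Clark's condition [Cl66]. The rank one criterion of [PP, Lemma A.1.12] should thus be read for germs of finite length.

### 4.4. Some consequences

**Corollary 4.4.1.** *If $M$ is Fredholm at $b$, so is every sub-quotient of $M$, and its Robba part has absolute index $0$.*

*Proof.* Let $M'\subset M$ be a submodule. The functions $h$ of $M'$ and $M/M'$ are convex, and their sum is affine near $\beta$, so both are affine there. The Robba part of $M'$ embeds in that of $M$ and inherits (E). By Proposition 3.2.2 and Theorem 4.3.2, $M'$ is Fredholm. So is $M/M'$, by additivity. The last assertion follows from Theorem 4.3.2. ∎

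**Corollary 4.4.2.** *Assume $\beta<+\infty$. The cohomology of $M$ over the Robba ring at $b$ is finite-dimensional if and only if the total height is log-affine along $b$ and the exponent of the Robba part satisfies $\operatorname{type}(a_i)=\operatorname{type}(-a_i)=1$ for all $i$.*

*Proof.* Over the Robba ring, $\theta$ has an index if and only if its truncations to the non-negative and to the negative powers of $T$ both do [CM00, §8.2]. Up to sign and a finite-dimensional modification, the second truncation is the transpose of the operator $\theta^+$ of $M^\vee$. So the condition is that $M$ and $M^\vee$ be Fredholm at $b$. Duality changes the sign of the exponent, up to weak equivalence [Ke15, §3.4]. We conclude by Theorem 4.3.2 and Remark 2.2.4. ∎

## 5. The index theorem over arbitrary curves

Let $X$ be a connected, non-proper, quasi-smooth curve, and let $\mathscr F$ be a differential equation of rank $r\geq1$ on it. The curve is quasi-Stein [LP95], so de Rham cohomology is computed on the Fréchet spaces of global sections.

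### 5.1. Wide open curves

We call $X$ *wide open* if it has no boundary and is the union of a compact set and $N\ge1$ disjoint pseudo-annuli $C_b$, one for each end $b$. Choose on $C_b$ a coordinate increasing towards $b$. Filling in a disk around $T=\infty$ at each end gives a smooth projective curve $\overline X$. Let $g$ be its genus and put $\chi_c(X)=2-2g-N$.

Let $\mathscr E$ be a vector bundle on $X$, with a basis on each $C_b$. Extend it to $\overline{\mathscr E}$ on $\overline X$ by taking $\mathscr E(C_b)^-$ as its sections on each disk. The Mayer–Vietoris sequence reads
$$0\to H^0(\overline X,\overline{\mathscr E})\to\mathscr E(X)\xrightarrow{\ \pi^+\ }\bigoplus_b\mathscr E(C_b)^+\to H^1(\overline X,\overline{\mathscr E})\to0.\tag{5.1}$$
The following is Robba's localization argument [Ro85], combined with Theorem 4.3.2.

**Proposition 5.1.1.** *On a wide open curve, $\mathscr F$ has finite-dimensional cohomology if and only if the conditions of Theorem 4.3.2 hold at every end. Then*
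$$\chi_{\mathrm{dR}}(X,\mathscr F)=r\chi_c(X)+\sum_b\operatorname{Irr}_b(\mathscr F).$$

*Proof.* Apply (5.1) to $\mathscr F$ and $\mathscr F\otimes\Omega^1$, with bases $e_i$ and $e_i\otimes dT/T$. Both maps $\pi^+$ have finite index. By Riemann–Roch, the first index minus the second is $r\chi_c(X)$.

At each end, the difference $\pi^+\nabla-(\bigoplus_b\theta_b^+)\pi^+$ is $v\mapsto\pi^+\theta v^-$. It is compact, since $|\theta v^-|_t\ll|v|_s$ for all $t\ge s$. So $\nabla$ has finite index if and only if every $\theta_b^+$ does, and its index is $r\chi_c(X)+\sum_b\chi_b^{\mathrm{abs}}(\mathscr F)$. ∎

### 5.2. Local indexes

Assume from now on that the analytic skeleton $\Gamma$ of $X$ is non-empty. It is a connected locally finite graph containing $\partial X$. The components of $X\setminus\Gamma$ are open disks, and there is a proper retraction $\tau\colon X\to\Gamma$ [Du, §5.1]. Radii are normalized with respect to $\Gamma$.

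For $x\in\Gamma\setminus\partial X$ of genus $g(x)$ and valency $N(x)$, put $\chi(x)=2-2g(x)-N(x)$. The point $x$ has no neighbourhood that is a disk, and $X$ is not proper. Hence $\chi(x)\le0$, with equality only if $g(x)=0$ and $N(x)=2$.

**Definition 5.2.1.** For $x\in\Gamma\setminus\partial X$, set
$$\chi(x,\mathscr F)=r\chi(x)-\sum_{b\subset\Gamma}\operatorname{Irr}_b(\mathscr F)\in\mathbb Z,$$
where $b$ runs over the germs of $\Gamma$ out of $x$. For $x\in\partial X$ with $R_r(x)<1$, set
$$\chi(x,\mathscr F)=\sum_D\bigl(r+\operatorname{Irr}_{b_D}(\mathscr F)\bigr).$$
Here $D$ runs over the components of $X\setminus\Gamma$ with boundary $x$, and $b_D$ is the germ out of $x$ into $D$.

By Proposition 5.1.1, the terms of the last sum are the indexes $\chi_{\mathrm{dR}}(D,\mathscr F)$. Almost all vanish by (R4), because the radii are constant on almost all $D$.

**Lemma 5.2.2.** *For $x\in\Gamma\setminus\partial X$, we have $\chi(x,\mathscr F)\le0$. If equality holds and $R_r(x)=1$, then $\chi(x)=0$ and $R_r=1$ on a neighbourhood of $x$ in $\Gamma$.*

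*Proof.* By (R3), write $\mathscr F=\mathscr F'\oplus\mathscr F''$ near $x$, where $\mathscr F''$ is solvable at $x$ and $\mathscr F'$, of rank $i$, has no solvable radius there. Take a small wide open neighbourhood of $x$. It has one end on each edge of $\Gamma$ at $x$, and one in each of finitely many disks $D$.

On this neighbourhood $\mathscr F'$ has no non-zero horizontal section, so its index is at most $0$. By Proposition 5.1.1 and (R1),
$$i\chi(x)-\sum_{b\subset\Gamma}\operatorname{Irr}_b(\mathscr F')\le\sum_D\bigl(i+\operatorname{Irr}_{b_D}(\mathscr F')\bigr)\le0 .$$
Hence
$$\chi(x,\mathscr F)\le(r-i)\chi(x)-\sum_{b\subset\Gamma}\operatorname{Irr}_b(\mathscr F'').$$
The radii of $\mathscr F''$ are maximal at $x$. So each $\operatorname{Irr}_b(\mathscr F'')$ is non-negative, and vanishes only if these radii equal $1$ along $b$. Both assertions follow. ∎

### 5.3. Curves without boundary

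**Proposition 5.3.1.** *If $\partial X=\emptyset$ and $H^1_{\mathrm{dR}}(X,\mathscr F)$ is finite-dimensional, then $\chi(x,\mathscr F)=0$ for all but finitely many $x$.*

*Proof.* We adapt the proof of Proposition 4.2.1. That argument loses $r$ dimensions at each end, and the number of ends is now unbounded. We remove the loss by using that the codimension in Lemma 4.1.1 is independent of $j$.

*Step 1: setting.* Remove a rational point from $X$. This preserves finite dimensionality, by Mayer–Vietoris, and changes at most one of the original local indexes. So we may assume that $X$ has at least two ends. Put $d=\dim H^1_{\mathrm{dR}}(X,\mathscr F)$.

Exhaust $\Gamma$ by connected, relatively compact open sets $\Gamma'$ with the following properties. No component of $\Gamma\setminus\Gamma'$ is compact. The $N\ge2$ boundary points of $\Gamma'$ lie inside edges along which the radii are log-affine. Then $U=\tau^{-1}(\Gamma')$ is wide open, and summing over the edges gives
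$$B:=-\sum_{x\in\Gamma'}\chi(x,\mathscr F)=-r\chi_c(U)-\sum_b\operatorname{Irr}_b(\mathscr F),$$
where $b$ runs over the ends of $U$. By Lemma 5.2.2, it suffices to prove that $B\le d$.

Around the boundary points, choose disjoint annuli $C_b=\{-4\delta<\log|T|<4\delta\}$ with log-affine radii, such that $U\cap C_b=\{\log|T|<0\}$. For $0<t<4\delta$, let $U_t$ be the affinoid obtained by adding to $U$ the parts $\{\log|T|\le t\}$ of the $C_b$. By Runge's theorem [Ra94, §3.5], the global sections of a vector bundle on $X$ are dense in its sections on $U_t$.

Since $N\ge2$, we can approximate a differential of the third kind on $\overline U$ to obtain $\omega\in\Omega^1(X)$ with non-zero residue $c_b$ on each $C_b$. Write $\omega=c_b\,dT/T+d\eta_b$ there.

Fix $j\ge1$. Let $\mathscr G=\mathscr F\otimes K[\varepsilon]/(\varepsilon^j)$, with connection $\nabla_0=\nabla+\varepsilon\omega$, and put $\mathscr G'=\mathscr G\otimes\Omega^1$. As $\mathscr G$ is a successive extension of $j$ copies of $\mathscr F$, the image $\nabla_0\mathscr G(X)$ has a complement $F$ in $\mathscr G'(X)$ of dimension at most $jd$.

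Let $\lambda$ be small, with every $c_b\lambda$ admissible, and put $\nabla_\lambda=\nabla_0-\lambda\omega$. On a fixed closed sub-annulus of $C_b$, multiplication by $\exp((\varepsilon-\lambda)\eta_b)$ transforms $\nabla_\lambda$ into $\theta+c_b(\varepsilon-\lambda)$. This transformation and its inverse are bounded independently of $\lambda$. By Lemma 4.1.1 and Proposition 5.1.1, $\nabla_\lambda$ has index $-jB$ on $U$. The continuous linear forms $\ell$ on $\mathscr G'(U)$ that vanish on $F$ and on the image of $\nabla_\lambda$ thus form a space of dimension at least $j(B-d)$.

*Step 2: representing the forms.* Multiply the bases on the $C_b$ by a large negative power of $T$, so that the groups $H^0$ in (5.1) vanish for $\mathscr G$ and $\mathscr G'$. Choose finite-dimensional spaces of polynomials $Q,Q'$ mapping isomorphically to the respective groups $H^1$. The sequence (5.1) also holds for each $U_t$, with closed disks. Hence $Q,Q'$ are topological complements of the images of $\pi^+$, both for $U$ and for each $U_t$.

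Extend $\ell$ by zero on $Q'$. Then $\ell=\langle\phi,\cdot\rangle$, the sum over the ends of the constant terms of the pairings with sections $\phi_b$ of $\mathscr G^\vee$. These sections involve only non-positive powers of $T$ and depend linearly on $\ell$. Up to constants, $|\phi|_t=\max_b|\phi_b|_t$ is the norm of $\ell$ on $\mathscr G'(U_t)$.

Put $g=\nabla_\lambda^\vee(T\frac d{dT})\phi$ and $J=[\delta,3\delta]$. Then $g$ is orthogonal to $\mathscr G(U_{3\delta})$. We claim that
$$|g|_J\ll|\phi|_{3\delta}.\tag{5.2}$$
A monomial $y$ of non-negative degree, placed at one end, can be written $y=\pi^+v+q$ with $v\in\mathscr G(U_{3\delta})$ and $q\in Q$. Uniqueness of this decomposition over $U_\delta$ gives $|q|_{3\delta}\ll|y|_\delta$ and $|v^-|_{3\delta}\le|v^-|_\delta\ll|y|_\delta$. Therefore
$$|\langle g,y\rangle|=|\langle g,q-v^-\rangle|\ll|g|_{3\delta}|y|_\delta .$$
This bounds the non-positive part of $g$ at $\delta$. The norm of the positive part increases with $t$. So $|g|_J\ll|g|_{3\delta}$, and (5.2) follows.

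*Step 3: the forms are small on $U_{3\delta}$.* By the open mapping theorem, there is an affinoid $W\supset U_{3\delta}$ such that every $f\in\mathscr G'(X)$ is congruent modulo $F$ to some $\nabla_0v$ with $|v|_{U_{2\delta}}\ll|f|_W$. Hence
$$|\ell(f)|=|\lambda\ell(v\otimes\omega)|\ll|\lambda||\phi|_{2\delta}|f|_W .$$

Since $U_{2\delta}$ is interior to $U_{3\delta}$, the algebra $\mathscr O(U_{3\delta})$ has affinoid generators whose spectral norms on $U_{2\delta}$ are less than some $\rho<1$ [Be90, §2.5]. By density, we may take them in $\mathscr O(X)$, and take generators of the module $\mathscr G'(U_{3\delta})$ in $\mathscr G'(X)$.

Expand a section $f$ of norm at most $1$ on $U_{3\delta}$ in these generators, and truncate at degree $k$. This gives $f_k\in\mathscr G'(X)$ with $|f-f_k|_{U_{2\delta}}\ll\rho^k$ and $|f_k|_W\ll R^k$, for a fixed $R>1$. Thus
$$|\ell(f)|\ll\max(\rho^k,|\lambda|R^k)|\phi|_{2\delta}.$$
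Choose $k$ with $R^k$ comparable to $|\lambda|^{-1/2}$. Together with (5.2), this gives a fixed $\gamma>0$ such that
$$|g|_J\ll|\phi|_{3\delta}\ll|\lambda|^{2\gamma}|\phi|_{2\delta}.\tag{5.3}$$

*Step 4: counting.* Write $\exp((\lambda-\varepsilon)\eta_b)\phi_b=\sum_{l<j}\psi_{b,l}\varepsilon^l$, where the $\psi_{b,l}$ are sections of $\mathscr F^\vee$ over a neighbourhood of $J$. With $\psi_{b,-1}=0$, we have
$$|(\theta+c_b\lambda)\psi_{b,l}-c_b\psi_{b,l-1}|_J\ll|g|_J.$$
Since $c_b\ne0$, it follows that
$$|(\theta+c_b\lambda)^j\psi_{b,j-1}|_J\ll|g|_J,\qquad|\phi_b|_{2\delta}\ll\max(|\psi_{b,j-1}|_{2\delta},|g|_J).$$

Impose on each $\psi_{b,j-1}$ the $r$ conditions of Lemma 4.1.1. Then (5.3) gives $|\phi|_{2\delta}\ll|\lambda|^\gamma|\phi|_{2\delta}$, so $\ell=0$ for $\lambda$ small. Hence $j(B-d)\le rN$. As $j$ is arbitrary, $B\le d$. ∎

**Proposition 5.3.2.** *Theorem B holds when $\partial X=\emptyset$.*

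*Proof.* By Proposition 5.3.1, we may assume that the local indexes vanish outside a finite non-empty set $S\subset\Gamma$. The total height is then log-affine along every good germ of the open boundary, so condition 3 makes sense.

Put $\Sigma=\{x\in\Gamma:R_r(x)=1\}$. By Lemma 5.2.2, $\Sigma\setminus S$ is open and closed in $\Gamma\setminus S$, and consists of points of genus $0$ and valency $2$. It is therefore a finite union of open intervals, each the skeleton of a pseudo-annulus. Choose a connected open set $\Gamma'\supset S\cup\Sigma$ that is the union of $\Sigma$ and a relatively compact set. Then $U=\tau^{-1}(\Gamma')$ is wide open.

Let $x\in\Gamma\setminus(S\cup\Sigma)$. On the inverse image of a small connected open neighbourhood of $x$, the equation has no non-zero horizontal section. It has index $\chi(x,\mathscr F)=0$ there, by Proposition 5.1.1, so its cohomology vanishes. The derived direct image of the de Rham complex under $\tau$ is thus supported on the closed set $S\cup\Sigma$. Hence $H^\bullet_{\mathrm{dR}}(X,\mathscr F)=H^\bullet_{\mathrm{dR}}(U,\mathscr F)$.

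The ends of $U$ lying in $\Sigma$ are exactly the good germs of the open boundary of $X$ with non-zero Robba part. At the other ends of $U$, the radii are log-affine and $<1$. Proposition 5.1.1 applied to $U$ gives the criterion and the formula. ∎

### 5.4. Boundary points

**Lemma 5.4.1.** *If $H^1_{\mathrm{dR}}(X,\mathscr F)$ is finite-dimensional, then $R_r(x)<1$ for every $x\in\partial X$.*

*Proof.* Fix a rational point $z$. On the sections vanishing at $z$, the connection is injective with closed image. So there are $\epsilon>0$ and a connected affinoid $W$ containing $x$ and $z$ such that
$$|\nabla w|_W\ge\epsilon|w|_x\qquad\text{whenever }w(z)=0.\tag{5.4}$$
Enlarging $W$, we may assume that $\mathscr F(X)$ is dense in $\mathscr F(W)$. Then (5.4) holds on $\mathscr F(W)$. We take for $|\cdot|_W$ the maximum over the Shilov boundary of $W$, which contains $x$ because $x\in\partial X$.

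Suppose that $R_r(x)=1$. Choose $T\in\mathscr O_{X,x}$ of absolute value $1$ whose reduction is a separating element of the residue field of $\mathscr H(x)$. It is a coordinate on the generic disk at $x$, so the proof of Lemma 2.1.1 applies to the solvable summand of $\mathscr F\otimes\mathscr H(x)$.

The projector $P_n$ is non-zero, since its conjugates by $1,T,\dots,T^{p^n-1}$ add up to the identity. On its image, $|\theta^rv|_x\ll p^{-n}|v|_x$. Hence $\nabla$ is not bounded below at $x$. By density, there is a meromorphic section $v$ on $W$ with $|v|_x=1$ and $|\nabla v|_x<\epsilon$.

The Shilov points of $W$ correspond to the irreducible components of its reduction. So some function on $W$ has absolute value $1$ at $x$ and less than $1$ at the other Shilov points. Multiplying a high power of it by a suitable function, we obtain $f\in\mathscr O(W)$ with the same property that also vanishes at $z$ and at the poles of $v$.

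For $n$ large, $w=f^{p^n}v$ is regular and vanishes at $z$. It satisfies $|w|_x=1$, while
$$\nabla w=f^{p^n}\bigl(\nabla v+p^nv\otimes df/f\bigr)$$
has norm less than $\epsilon$ on $W$. This contradicts (5.4). ∎

**Theorem 5.4.2.** *The cohomology of $\mathscr F$ on $X$ is finite-dimensional if and only if conditions 1, 2 and 3 of Theorem B hold. In this case $\chi_{\mathrm{dR}}(X,\mathscr F)=\sum_{x\in\Gamma}\chi(x,\mathscr F)$.*

*Proof.* By Proposition 5.3.2 and Lemma 5.4.1, we may assume that $\partial X\ne\emptyset$ and that condition 1 holds.

Let $x\in\partial X$. By (R3), the stalk of the de Rham complex at $x$ is acyclic. Moreover, $x$ has a basis of neighbourhoods $V$ such that $V\setminus\{x\}$ is a disjoint union of disks with constant radii $<1$ and annuli with log-affine radii $<1$. The cohomology of $V\setminus\{x\}$ vanishes by (R4). Removing $\partial X$ therefore does not change the cohomology:
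$$H^\bullet_{\mathrm{dR}}(X,\mathscr F)=\prod_YH^\bullet_{\mathrm{dR}}(Y,\mathscr F),$$
where $Y$ runs over the components of $X\setminus\partial X$.

Each $Y$ contains a germ out of a boundary point, along which the radii are $<1$. So $H^0_{\mathrm{dR}}(Y,\mathscr F)=0$. The product is thus finite-dimensional if and only if $\mathscr F$ has an index on every $Y$ and almost all these non-positive indexes vanish.

The components with empty skeleton are the disks $D$ of Definition 5.2.1. Their indexes add up to the local indexes at the boundary points. The other components have skeleton $\Gamma\cap Y$, and Proposition 5.3.2 applies to them. A good germ of the open boundary of such a component either belongs to the open boundary of $X$, or issues from $\partial X$ and has zero Robba part. The criterion and the formula follow by summation. ∎
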